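\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lq}{\mathrm{L}^{\mathrm{q}}}
\newcommand{\Ls}{\mathrm{L}^{\mathrm{s}}}
\newcommand{\Ln}{\mathrm{L}^{\mathrm{n}}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BTop}{\mathrm{BTop}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\tso}{\mathrm{tso}}
\newcommand{\ptso}{\overline{\tso}}
\newcommand{\pS}{\overline{\mathcal{S}}}
\newcommand{\adj}{[\tfrac{1}{2}]}
\renewcommand{\theenumi}{\roman{enumi}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Rmk}[Prop]{Remark}
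\newtheorem{Preliminaries}[Prop]{Preliminaries}
\newtheorem*{Construction}{Construction}

\title{Odd torsion and the periodic total surgery obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hebestreit, Land, Weiss and Winges found Poincar\'e complexes that have
trivial periodic total surgery obstruction although their Spivak fibrations
do not come from euclidean bundles. We give a short proof of their theorem.
The vanishing comes down to the fact that a homomorphism from a finite
$2$-group to a group of odd order is zero. The absence of a euclidean
reduction is read off from the Chern character of Sullivan's Thom class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ranicki's total surgery obstruction $\tso(P)$ decides whether an oriented
Poincar\'e complex $P$ of dimension at least $5$ has the homotopy type of a
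closed topological manifold \cite{Ra79}. Its vanishing forces, in particular,
the Spivak fibration of $P$ to reduce to a stable euclidean bundle. Bryant,
Ferry, Mio and Weinberger asserted that in dimensions at least $6$ the
periodic variant $\ptso(P)$ decides the same question for homology manifolds
\cite{BFMW96}. Ferry and Pedersen asserted that homology manifolds, too, have
reducible Spivak fibrations \cite{FP95}. Together, these statements would make
$\ptso(P)=0$ sufficient for reducibility. Hebestreit, Land, Weiss and Winges
showed that it is not sufficient \cite{HLWW}; see also the erratum
\cite{BFMW24}.

The purpose of this note is to prove their theorem, in full generality, by a
much shorter argument.

We first fix notation. All stable spherical fibrations are normalised to have
virtual rank $0$, and are identified with their classifying maps to $\BG$. A
euclidean reduction is a lift to $\BTop$. The Thom spectrum of
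$\xi\colon X\to\BG$ is written $\Th(\xi)$, and the base point of $X$ provides
its bottom cell $\Sph\to\Th(\xi)$. The Spivak fibration of $P$ is written
$D_P$. The examples of \cite{HLWW} are the following.

\begin{Construction}
Start with $\bar x\in\pi_l(\BG)$ of order $n$, where $l>0$, and let
$Y=S^l\cup_n e^{l+1}$ be the Moore space. Choose
\begin{itemize}
\item an extension $x\colon Y\to\BG$ of $\bar x$;
\item a closed, connected, stably framed smooth manifold $M$ of dimension
$m>2l$, and a map $f\colon M\to Y$ that is bijective on $\pi_l$;
\item an integer $k\geq l+1$ and an $S^k$-fibration $\pi\colon E\to M$, with a
section $s$, whose stable class is $-xf$.
\end{itemize}
Such $M$ and $f$ are produced by framed surgery on $S^l\times S^{m-l}$, and
$\pi$ exists once $k$ is large. The space $E$ is a finite Poincar\'e complex of
dimension $d=m+k$ \cite[Corollary F]{Kl01}. By the Thom isomorphism and
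duality on $M$, the mapping cylinder $W\simeq M$ of $\pi$ forms a Poincar\'e
pair $(W,E)$. The classical formula $D_E=\pi^*D_M-\pi^*\xi$ for a spherical
fibration with stable class $\xi$ \cite[Theorem 1]{WH81} gives
\[ D_E = xf\pi. \]
A recent account of these facts is \cite[Section 3]{Kl26}.
\end{Construction}

\begin{MainThm}
Let $\bar x\in\pi_l(\BG)$ be non-zero and of odd order, and let $E$ result
from any choices in the construction.
\begin{enumerate}
\item[(a)] The periodic total surgery obstruction $\ptso(E)$ is zero.
\item[(b)] If $\bar x$ lies in the image of
$J\colon\pi_l(\BO)\to\pi_l(\BG)$, then $D_E$ has no euclidean reduction.
\end{enumerate}
\end{MainThm}

For $\bar x$ in the image of $J$ this is the Main Theorem of \cite{HLWW}. The
first example is an element of order $3$ in $\pi_4(\BG)\cong\Z/24$.

The proof of (a) in \cite{HLWW} reduces to a class in a certain L-cohomology
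group of $\Th(x)$, and then shows that this entire group is zero. That
calculation uses the comparison of L-theory with real K-theory, the
$K(1)$-local sphere, its relation to the image of $J$, and Adams operations.
We observe that no calculation is needed: the group visibly has odd order,
while the class comes from a finite $2$-group. This is why $J$ does not appear
in (a). We also do not need $E$ to be simply connected, as it is in the proof
in \cite{HLWW}. For (b), the original proof quotes Brumfiel's results on
$\pi_*(\mathrm{BPL})$ \cite{Br68} together with Adams' theorem on the
$e$-invariant. We keep Adams' theorem and replace the former by a few lines
about the Chern character.

The last section records the sources of the ideas used. It also shows that,
for every simply connected $P$, the invariant $\ptso(P)$ detects exactly the
$2$-local part of the obstruction to a euclidean reduction.

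\section{Proof of the main theorem}

The proof rests on the classical facts listed below: (i)--(iii) are used for
part (a), and (iv)--(v) for part (b). Throughout, $X$ is a connected space of
finite homotopy type and $P$ is a connected, finite, oriented Poincar\'e
complex of dimension $d$. Brackets $[-,-]$ denote homotopy classes of maps of
spectra.

\begin{Preliminaries}\leavevmode
\begin{enumerate}
\item\label{p:L} The $4$-periodic quadratic, symmetric and normal L-spectra of
$\Z$ form a fibre sequence
\[ \Lq\longrightarrow\Ls\longrightarrow\Ln\xrightarrow{\ b\ }\Sigma\Lq. \]
In degrees $0,1,2,3$ modulo $4$, the homotopy groups of $\Lq$ are
$\Z,0,\Z/2,0$, and those of $\Ln$ are $\Z/8,\Z/2,0,\Z/2$
\cite[Introduction]{Ra92}. By induction over cells, $[T,\Ln]$ is therefore a
finite $2$-group for every finite spectrum $T$.

\item\label{p:S} The periodic structure groups of $X$ lie in an exact sequence
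\[ H_d(X;\Lq)\longrightarrow L_d(\Z\pi_1X)\xrightarrow{\ j\ }\pS_d(X)
   \xrightarrow{\ \partial\ }H_{d-1}(X;\Lq), \]
natural in $X$, whose first map is assembly. The element
$\ptso(P)\in\pS_d(P)$ is the image of $\tso(P)$ in the periodic theory. It is
a bordism invariant: if $(W,P)$ is a finite oriented Poincar\'e pair, then
$\ptso(P)$ maps to zero in $\pS_d(W)$. See
\cite[Sections 14, 17, 19 and 25]{Ra92}.

\item\label{p:U} Every oriented stable spherical fibration $\xi$ over $X$ has
a canonical Thom class $U_\xi\in[\Th(\xi),\Ln]$, compatible with pullback.
Spanier--Whitehead duality
\[ H_{d-1}(P;\Lq)\cong[\Th(D_P),\Sigma\Lq] \]
carries $\partial\,\ptso(P)$ to $\pm\, b_*U_{D_P}$. See
\cite[Proposition 16.1 and Section 17]{Ra92} and \cite[Sections 11--13]{KMM13}.
These sources use connective versions of the spectra in (\ref{p:L}); our
statement follows by mapping to the periodic ones.

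\item\label{p:Sullivan} Oriented stable euclidean bundles have Thom classes in
$\KO\adj$, by a theorem of Sullivan \cite[Chapter 6]{Su05},
\cite[Chapter 5]{MM79}. Complexify such a class and clear denominators. It
follows that if an oriented $\xi\colon X\to\BG$ has a euclidean reduction,
then some element of $\KU^0(\Th(\xi))$ restricts to a power of $2$ on the
bottom cell.

\item\label{p:Adams} Let $l$ be a positive multiple of $4$ and let $\bar x$
lie in the image of $J\colon\pi_l(\BO)\to\pi_l(\BG)$. Then $\Th(\bar x)$ is
the cone on the element of $\pi_{l-1}(\Sph)\cong\pi_l(\BG)$ corresponding, up
to sign, to $\bar x$ \cite[Section 10]{Ad66}. Let $h_0$ and $h_l$ be the
integral cohomology classes of its two cells. By the definition of Adams'
complex $e$-invariant \cite[Section 7]{Ad66}, a class
$u\in\KU^0(\Th(\bar x))$ that restricts to $a\in\Z$ on the bottom cell
satisfies
\[ \ch(u)=a\,h_0+\lambda\,h_l,\qquad
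   \lambda\equiv a\cdot e(\bar x)\pmod{\Z}. \]
The map $e$ is a homomorphism to $\Q/\Z$, and it is injective on the elements
of odd order in the image of $J$ \cite[Theorems 1.5 and 1.6]{Ad66}. (These
theorems concern the real $e$-invariant; the complex one is equal to it or to
its double \cite[Section 7]{Ad66}.)
\end{enumerate}
\end{Preliminaries}

\begin{proof}[Proof of the Main Theorem]
Since $\pi_1(\BG)\cong\Z/2$, we have $l\geq2$. Hence $Y$ is simply connected,
so we may orient $x$, and with it $E$ and $(W,E)$.

\smallskip
(a) Consider the homomorphism
\[ b_*\colon[\Th(x),\Ln]\longrightarrow[\Th(x),\Sigma\Lq]. \]
Its source is a finite $2$-group by (\ref{p:L}). By the Atiyah--Hirzebruch
spectral sequence and the Thom isomorphism, its target is built from
subquotients of the groups $H^i(Y;\pi_{i-1}\Lq)$. For $i=0$ this group is
$\pi_{-1}\Lq=0$, and for $i>0$ it is finite and killed by $n$. So the target
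has odd order, and $b_*=0$. In particular $b_*U_x=0$. As $D_E$ is pulled back
from $x$, (\ref{p:U}) gives $\partial\,\ptso(E)=0$.

By (\ref{p:S}), we can now write $\ptso(E)=j(z)$ with $z\in L_d(\Z\pi_1E)$.
Because $k\geq2$, the map $s\pi\colon E\to E$ induces the identity of
$\pi_1E$, and so it fixes $z$. Naturality of $j$ yields
\[ \ptso(E)=s_*\pi_*\,\ptso(E). \]
But $\pi$ is, up to homotopy, the boundary inclusion of the Poincar\'e pair
$(W,E)$. Thus $\pi_*\,\ptso(E)=0$ by (\ref{p:S}), and $\ptso(E)=0$.

\smallskip
(b) Here $4$ divides $l$, since otherwise $\pi_l(\BO)$ has order at most $2$.
Because $k>l$, the map $f\pi$ identifies $\pi_l(E)$ with $\pi_l(Y)\cong\Z/n$.
Let $g\colon S^l\to E$ correspond to the inclusion $S^l\subset Y$. Then
$g^*D_E=\bar x$, so $g$ induces a map
\[ G\colon\Th(\bar x)\longrightarrow\Th(D_E) \]
that is the identity on bottom cells. The class of $g$ has finite order.
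Therefore $g$ induces zero on $H^l(-;\Q)$, and by the Thom isomorphism so does
$G$.

Suppose that $D_E$ has a euclidean reduction. By (\ref{p:Sullivan}) there is a
class $v\in\KU^0(\Th(D_E))$ restricting to some $2^r$ on the bottom cell.
Since $G^*$ vanishes in degree $l$, we get
\[ \ch(G^*v)=G^*\ch(v)=2^r h_0. \]
By (\ref{p:Adams}) this says $e(2^r\bar x)=0$, and hence $2^r\bar x=0$. That is
impossible for a non-zero element of odd order.
\end{proof}

\begin{Rmk}
The argument for (a) does not apply to $\tso(E)$, as it must not in view of
(b). In the non-periodic theory the target of $b_*$ becomes
$[\Th(x),\Sigma\tau_{\geq1}\Lq]$, which still has odd order. But $\Ln$ is
replaced by the cofibre of $\tau_{\geq1}\Lq\to\tau_{\geq0}\Ls$, whose $\pi_0$
is $\Z$ instead of $\Z/8$. The Thom class then has infinite order, so nothing
forces its boundary to vanish.
\end{Rmk}

\section{Complements and addenda}

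Nothing in this section is needed for the proof above.

\subsubsection*{Relation to earlier work}
\begin{enumerate}
\item The examples are due to Hebestreit, Land, Weiss and Winges. So is the
strategy of pulling the normal Thom class back from the Moore space, and
\cite[Remark 2.2]{HLWW} notes that the non-periodic reduction obstruction of
$E$ is $n$-torsion. What we add is the comparison of orders that replaces
their calculation, and the use of the section and the mapping cylinder to deal
with an arbitrary fundamental group.

\item The closest precedent for (a) is \cite[Theorem 3.8]{HLWW}. It
trivialises a \emph{fibrewise} periodic obstruction for pointed spherical
fibrations of odd order, and it also exploits that $\Ln$ is $2$-local. Its
proof compares two trivialisations of a parametrised spectrum, and it is not
used there to prove the main theorem. We neither use nor reprove it.

\item The role of $\KO\adj$-orientations in reducibility away from $2$ was
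discovered by Sullivan. In the present context it is pointed out in
\cite{BFMW24} and \cite[Proposition 3.1]{HLWW}. Reading off an $e$-invariant
from the Chern character of a Thom class goes back to Adams
\cite[Section 10]{Ad66}. Part (b) combines these two classical ideas.

\item Our proof does not decide whether $E$ has the homotopy type of a
homology manifold. See the introduction of \cite{LV26} for a recent discussion
of the surgery theory of homology manifolds.
\end{enumerate}

\subsubsection*{Simply connected complexes}
Let $\ro(P)\in H_{d-1}(P;\tau_{\geq1}\Lq)$ be the image of $\tso(P)$. It
vanishes exactly when $D_P$ has a euclidean reduction \cite{Ra79,KMM13}, and it
maps to $\partial\,\ptso(P)$ in $H_{d-1}(P;\Lq)$. The comparison of orders used
above leads to the following criterion. Its ``only if'' part is already
observed in \cite{BFMW24} and \cite[Remark 3.3]{HLWW}.

\begin{Prop}
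Let $P$ be a simply connected, finite, oriented Poincar\'e complex. Then the
order of $\ptso(P)$ is a power of $2$, and $\ptso(P)=0$ if and only if
$\ro(P)$ has odd order.
\end{Prop}

\begin{proof}
A base point splits the assembly map $H_d(P;\Lq)\to L_d(\Z)$, so $\partial$ is
injective by (\ref{p:S}). By (\ref{p:L}) and (\ref{p:U}), the order of
$\partial\,\ptso(P)$ is a power of $2$. This proves the first claim. If
$\ro(P)$ has odd order, then so does its image $\partial\,\ptso(P)$, which must
therefore vanish.

Conversely, $\Lq$ is $2$-locally a sum of Eilenberg--Mac Lane spectra
\cite{TW79}, so $\tau_{\geq1}\Lq\to\Lq$ has a $2$-local retraction. If
$\ptso(P)=0$, it follows that $\ro(P)$ vanishes after localisation at $2$, that
is, has odd order.
\end{proof}

\end{document}
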